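\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\a{\alpha}
\def\b{\beta}
\def\sg{\sigma}
\def\Wd{\dot W}
\def\bt{{\mathbf t}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\la{\langle}
\def\ra{\rangle}
\def\sub{\subseteq}
\newcommand{\case}[1]{\medskip\noindent\underline{\bf #1}}

\begin{document}

\title[Hurwitz orbits in affine Weyl groups]{Hurwitz orbits of reflection factorizations in affine and extended affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hurwitz moves on a tuple of reflections preserve its product, the subgroup $H$ that it generates, and its multiset of $H$-conjugacy classes. We prove that in every affine Weyl group these three invariants determine the Hurwitz orbit, for factorizations of any element and of any length. For reduced factorizations of a given element the subgroup alone suffices. This was known for arbitrary elements only in type $\widetilde A_n$. We also show that in a simply laced extended affine Weyl group of rank at least two and of arbitrary nullity, two generating tuples with the same length and product are Hurwitz equivalent.
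\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}

A {\it Hurwitz move} replaces two adjacent entries $(t,t')$ of a tuple of reflections by $(tt't,t)$. These moves define an action of the braid group, which arises in the study of branched coverings, of vanishing cycles and of exceptional sequences. The action preserves the product of a tuple, the subgroup $H$ generated by its entries, and the multiset of $H$-conjugacy classes of its entries. In this work we show that there are no further invariants in an affine Weyl group.

For a Coxeter element, the action on reduced factorizations is transitive \cite{Bes,IS}, and longer factorizations are classified by their multisets of classes \cite{LR,WY1}. Lewis conjectured that the three invariants classify the factorizations of every element of a finite Coxeter group; see \cite[\S5]{Le} and \cite{DL}. Berger \cite{Ber} treated the dihedral groups, Douvropoulos and Lewis \cite{DL} the parabolic quasi-Coxeter elements, and Wegener \cite{W3} the types $B$ and $D$.

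Less is known in affine Weyl groups. Wegener \cite{W1} proved transitivity on the reduced factorizations of parabolic quasi-Coxeter elements. More recently, building on Lewis and Wang \cite{LW}, he showed that two reduced factorizations of any element of the affine symmetric group are equivalent exactly when they generate the same subgroup \cite{W2}. He notes there that the description of the orbits is open for general affine groups, even for reduced factorizations. In nullity two, the transitivity results of \cite{Kl,BWY,BW} concern Coxeter transformations, and we know of no such result in higher nullity.

We prove that {\it in any affine Weyl group, two reflection factorizations of the same element are Hurwitz equivalent if and only if they generate the same subgroup $H$ and have the same multiset of $H$-conjugacy classes}; see Theorem \ref{main}. It follows that the theorem of \cite{W2} just quoted holds in all affine types; see Corollary \ref{reduced}. We also prove that {\it in a simply laced extended affine Weyl group of rank at least two and of any nullity, the generating tuples with a given length and product form at most one orbit}; see Theorem \ref{higher}. Type $A_1$ and the non-simply laced types are not treated in nullity greater than one.

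Our starting point is the work of Azam, Yamane and Yousofzadeh \cite{AYY} on reflectable sets, extended to type $E$ in \cite{ASTY}. Their idea is that one recognizes a generating set of reflections by first lifting a base of the finite root system, and then testing whether the remaining data span certain lattices and coset spaces. For tuples, this turns the generating property into the primitivity of one linear functional, which can be arranged one prime at a time. We combine this test with the Seifert form familiar from singularity theory, and with a braid that carries two parallel reflections around the other entries. Passing between factorizations in a finite group and their lifts is a method used in \cite{LR,Le,W1}. Our reduction of repeated entries follows the ideas of Dyer \cite{Dy} and Kanev \cite{Ka}.

Section 1 describes the lifts of a tuple of roots and gives the generation test. Section 2 contains a normal form for elements of proper parabolic subgroups. It also treats the finite Weyl groups, which we need because they occur as reflection subgroups of affine ones. Section 3 gives the classification in affine Weyl groups, and Section 4 deals with higher nullity.

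\section{\bf Lifts of tuples of roots}

We write $\bt\sim\bt'$ for Hurwitz equivalence. A tuple is {\it full} in a group if its entries generate that group. A {\it pair} consists of two adjacent equal entries. An entry can be moved unchanged to any position, and a pair can be moved to any position without changing any entry. Since $(s,s,t)\sim(t,tst,tst)\sim(tst,tst,t)$, a pair can also be conjugated by any element of the group generated by the other entries, these being left unchanged.

We use the following known results on a Coxeter system $(W,S)$ of finite rank.

\begin{itemize}
\item[(F1)] \cite{Dy} The subgroup $H$ generated by a set $X$ of reflections is a Coxeter group, and each reflection in $H$ is $H$-conjugate to an element of $X$. If the positive unit roots of $X$ have pairwise products in $\{-\cos(\pi/k)\mid k\ge2\}\cup\{-1\}$, then $X$ is the canonical simple system of $H$. For $H=W$ this system is $S$.
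\item[(F2)] \cite[Cor. 1.4]{LR}, \cite[Lem. 3]{Ca} If $W$ is finite, every tuple is equivalent to a sequence of pairs followed by a reduced factorization. A factorization is reduced exactly when its roots are linearly independent.
\item[(F3)] \cite[Thm. 1.1]{BGRW} If $W$ is finite and $w$ has a full reduced factorization, then all reduced factorizations of $w$ are equivalent.
\item[(F4)] \cite[\S3]{WY2} If no tuple in the orbit of $\bt$ has two equal entries, then the orbit contains a tuple $(t_1,\dots,t_m)$ with $1<t_1<t_1t_2<\dots<t_1\cdots t_m$ in the Bruhat order.
\item[(F5)] \cite[Lem. 6.4]{WY2} All full tuples of length $|S|$ have the same multiset of conjugacy classes.
\end{itemize}

Let $\Phi$ be an irreducible reduced crystallographic root system of rank $n$ in a Euclidean space $E$. Denote its Weyl group by $\Wd$, and its root, coroot and coweight lattices by $Q$, $Q^\vee$ and $P^\vee$. In the simply laced case we call all roots long and put $\rho=1$. Otherwise $\rho\in\{2,3\}$ is the ratio of the squared root lengths. We normalize $(\a,\a)=2$ for long roots. Thus $\a^\vee=\rho_\a\a$, where $\rho_\a=1$ for long $\a$ and $\rho_\a=\rho$ for short $\a$. {\it Type $C$} always includes $A_1=C_1$ and $B_2=C_2$. We have $(\a,Q^\vee)=\Z$, except that $(\a,Q^\vee)=2\Z$ for a long root in type $C$.

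For an abelian group $\Lambda$, let $W_\Lambda=(Q^\vee\otimes\Lambda)\rtimes\Wd$. We write $\tau_\xi$ for its translations and put $s_{\a,\sg}=\tau_{\a^\vee\otimes\sg}s_\a$. The affine Weyl group is $W=W_\Z$. It acts on $E$, and $s_{\a,k}$ is the reflection in the hyperplane $(\a,x)=k$. We have
\begin{equation}\label{formulas}
\begin{gathered}
\tau_\mu s_{\a,k}\tau_\mu^{-1}=s_{\a,k+(\a,\mu)},\qquad
s_{\a,k}s_{\a,l}=\tau_{(k-l)\a^\vee},\\
s_{\a,k}s_{\b,l}s_{\a,k}=s_{s_\a\b,\,l-(\b,\a^\vee)k}.
\end{gathered}
\end{equation}
So the conjugacy class of $s_{\a,k}$ is determined by the length of $\a$, together with the parity of $k$ when $\a$ is a long root in type $C$.

\begin{DEF}\label{lift}
Let $\ba=(\a_1,\dots,\a_m)$ be a tuple of roots, identified when convenient with its tuple of reflections in $\Wd$. Put $\rho_i=\rho_{\a_i}$. Let $M=\bigoplus_i\Z e_i$, define $\pi:M\to Q^\vee$ by $\pi e_i=\a_i^\vee$, and let $K=\ker\pi$. The {\it Seifert form} $\chi$ on $M$ is given by
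$$\chi(e_i,e_j)=(\a_i^\vee,\a_j^\vee)\ \ (i<j),\qquad \chi(e_i,e_i)=\rho_i,\qquad \chi(e_i,e_j)=0\ \ (i>j).$$
For $y=\sum y_ie_i\in M$ put
$$k_i(y)=\chi(e_i,y)/\rho_i=y_i+\sum_{j>i}(\a_i,\a_j^\vee)y_j .$$
The {\it lift} $y$ of $\ba$ is the tuple $\bt(y)=(s_{\a_i,k_i(y)})_i$, and $H(y)$ is the group that it generates. The {\it level} of $y$ is the integer $c(y)\ge0$ with $\chi(K,y)=c(y)\Z$.
\end{DEF}

The map $y\mapsto(k_i(y))_i$ is unitriangular. Hence every tuple of reflections of $W$ lying over $\ba$ is $\bt(y)$ for a unique $y$. Since $\chi(x,y)+\chi(y,x)=(\pi x,\pi y)$, we have $\chi(u,y)=-\chi(y,u)$ for $u\in K$. In particular $\chi$ is alternating on $K$.

\begin{lem}\label{product}
Let $\dot w=s_{\a_1}\cdots s_{\a_m}$.

(i) The product of $\bt(y)$ is $\tau_{\pi y}\dot w$.

(ii) If $\dot w$ fixes no nonzero vector in the span of $\ba$, then $\chi$ is nondegenerate on $K$. In particular $K$ is zero or has rank at least two.
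\end{lem}

\begin{proof}
(i) The $i$-th entry sends $\sum_{j>i}y_j\a_j^\vee$ to $\sum_{j\ge i}y_j\a_j^\vee$. So the product sends $0$ to $\pi y$.

(ii) Let $u\in K$ and $\chi(K,u)=0$. Then $\chi(x,u)=(\pi x,\mu)$ for all $x\in M$ and some $\mu$ in the span of $\ba$, so $k_i(u)=(\a_i,\mu)$. Every entry of $\bt(u)$ fixes $\mu$, and by (i) their product is $\dot w$. Hence $\mu=0$ and $u=0$.
\end{proof}

The next lemma is the spanning criterion of \cite[\S3]{AYY} in the form that we need.

\begin{lem}\label{span}
Let $\ba$ be full in $\Wd$.

(i) Let $\sg_1,\dots,\sg_m\in\Lambda$, let $H=\la s_{\a_i,\sg_i}\mid 1\le i\le m\ra\sub W_\Lambda$, and let $x_1,\dots,x_m\in\Z$. Then $\tau_{\b^\vee\otimes\sg}\in H$ in each of the following cases:
\begin{itemize}
\item $\b$ is long, $\sum x_i\a_i^\vee=0$ and $\sg=\sum x_i\rho_i\sg_i$;
\item $\b$ is short, $\sum x_i\a_i=0$ and $\sg=\sum x_i\sg_i$.
\end{itemize}

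(ii) The group $H(y)$ contains the translations by $c(y)Q^\vee$. Moreover $H(y)=W$ if and only if $c(y)=1$.
\end{lem}

\begin{proof}
(i) By (F1), $H$ contains a reflection over each simple root. Conjugation by $\tau_\mu$ with $\mu\in P^\vee\otimes\Lambda$ is an automorphism of $W_\Lambda$. It fixes all translations and replaces $\sg_i$ by $\sg_i+(\a_i,\mu)$, so it does not change the sums in the statement. We may therefore assume that $\Wd\sub H$.

Let $\Lambda_{lg}$, respectively $\Lambda_{sh}$, be the group of those $\sg$ for which $\tau_{\b^\vee\otimes\sg}\in H$ with $\b$ long, respectively short. Each $\sg_i$ lies in the group corresponding to the length of $\a_i$. This settles the simply laced case. Otherwise choose $\b$ long and $\gamma$ short with $(\gamma,\b^\vee)=-1$. Then $s_\gamma\b^\vee-\b^\vee=\gamma^\vee$ and $s_\b\gamma^\vee-\gamma^\vee=\rho\b^\vee$, whence $\rho\Lambda_{sh}\sub\Lambda_{lg}\sub\Lambda_{sh}$. Thus $\rho_i\sg_i\in\Lambda_{lg}$ and $\sg_i\in\Lambda_{sh}$ for all $i$.

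(ii) The coroots of long roots span $Q^\vee$. So (i) gives the first claim, and shows that $c(y)=1$ implies $H(y)=W$. Conversely, attach to $s_{\b,l}$ the vectors $\pm(\b^\vee,\rho_\b l)$. Those attached to the entries of $\bt(y)$ span the group $L=\{(\pi x,\chi(x,y))\mid x\in M\}$. By (\ref{formulas}) and (F1), $L$ contains the vectors of all reflections in $H(y)$. If $H(y)=W$, then $L$ contains $(\b^\vee,1)-(\b^\vee,0)$ for long $\b$, so $1\in\chi(K,y)$.
\end{proof}

We now describe the braids that do most of the work. We refer to their use as {\it pushing} the first two entries.

\begin{lem}\label{push}
Let $\ba$ be any tuple of roots, let $\a\in\Phi$, and consider the tuple $(s_{\a,k},s_{\a,l},\bt(y))$. Put $d=k-l$.

(i) For each $i$, a pure braid conjugates the first two entries by $s_{\a_i,k_i(y)}$ and replaces $y$ by $y+d(\a_i,\a^\vee)e_i$.

(ii) Let $i_1,\dots,i_q$ be a word with $s_{\a_{i_q}}\cdots s_{\a_{i_1}}=1$, and let $\tau_\nu$ be the corresponding product of entries of $\bt(y)$. Applying (i) successively for $i_1,\dots,i_q$ gives $(s_{\a,l'+d},s_{\a,l'},\bt(y+du))$, where $l'\equiv l+(\a,\nu)\pmod d$. The vector $u$ lies in $K$ and depends only on $\a$ and the word.

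(iii) Suppose that the roots $\a_i$, $i\in J$, form a full tuple for an irreducible subsystem $\Psi$ that contains long roots. Let $\b\in\Psi$, and let $x\in K$ be supported on $J$. If $\b$ is short, assume that $\rho\mid x_i$ whenever $\a_i$ is long. Then some word in (ii) has $u=(\b,\a^\vee)x$.
\end{lem}

\begin{proof}
(i) Let $\mathbf p$ be the block formed by the first two entries. Its product is $\tau=\tau_{d\a^\vee}$. Move $\mathbf p$ unchanged past the first $i-1$ entries of $\bt(y)$, which conjugates them by $\tau$. Move the $i$-th entry $t$ unchanged past $\mathbf p$. This turns $\mathbf p$ into $t\mathbf pt$, with product $\tau'=\tau_{ds_{\a_i}\a^\vee}$. Now move this block unchanged back to the front, which conjugates $i$ entries by $\tau'^{-1}$.

Put $a=d(\a_i,\a^\vee)$, so that $\tau'^{-1}\tau=\tau_{a\a_i^\vee}$. By (\ref{formulas}), $k_j$ has increased by $a(\a_j,\a_i^\vee)$ for $j<i$, by $a$ for $j=i$, and by $0$ for $j>i$. These are the numbers $k_j(ae_i)$.

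(ii) Each step preserves $d$ and the residues of the $k_j$ modulo $d$. This gives the congruence for $l'$. By (i),
$$u=\sum_h(\a_{i_h},\,s_{\a_{i_{h-1}}}\cdots s_{\a_{i_1}}\a^\vee)\,e_{i_h},$$
and $\pi u=\a^\vee-s_{\a_{i_q}}\cdots s_{\a_{i_1}}\a^\vee=0$.

(iii) Let $\Lambda=K\otimes\Q$, choose a linear retraction $\kappa:M\otimes\Q\to\Lambda$, and put $\sg_i=\kappa(e_i)/\rho_i$. The group $W_\Lambda$ acts on $(Q^\vee\otimes\Q)\oplus\Lambda$, with $\Wd$ acting on the first summand and
$$\tau_{\gamma^\vee\otimes\sg}(\xi,\eta)=(\xi,\eta+(\gamma^\vee,\xi)\sg).$$
Then $s_{\a_i,\sg_i}(\xi,\eta)=(s_{\a_i}\xi,\eta-(\a_i,\xi)\kappa(e_i))$. So a word as in (ii), evaluated in the $s_{\a_i,\sg_i}$, sends $(\a^\vee,0)$ to $(\a^\vee,-u)$.

Apply Lemma \ref{span}(i) to $\Psi$. Use the integers $x_i$ if $\b$ is long, and the integers $x_i\rho_i/\rho$ if $\b$ is short. In both cases we find a word evaluating to $\tau_{\b^\vee\otimes\sg}^{-1}$ with $\sg=x/\rho_\b$. For this word $u=(\b^\vee,\a^\vee)x/\rho_\b=(\b,\a^\vee)x$.
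\end{proof}

We shall also use an elementary fact on free abelian groups.

\begin{lem}\label{primitive}
Let $F$ be a free abelian group of finite rank, $F_0$ a subgroup of rank at least two, and $f\in F$. If $f+F_0\not\sub pF$ for every prime $p$, then $f+F_0$ contains a primitive vector.
\end{lem}

\begin{proof}
Choose a basis $(b_i)$ of $F$ such that $F_0$ has a basis $a_1b_1,a_2b_2,\dots$ with $a_1\mid a_2\mid\cdots$. Write $f=\sum f_ib_i$. Adding $a_2b_2$ if necessary, we may assume that $g=\gcd(f_2,f_3,\dots)$ is nonzero. By hypothesis $\gcd(a_1,f_1,g)=1$. Let $j$ be the product of the primes that divide $g$ but not $f_1$. Then $f+ja_1b_1$ is primitive.
\end{proof}

\section{\bf Hurwitz orbits for finite root systems}

We begin with a normal form that applies to finite and affine groups alike.

\begin{lem}\label{normal}
Let $(H,S)$ be an irreducible finite or affine Weyl group and let $I\subsetneq S$. Let $\bt$ be full in $H$, with product in the standard parabolic subgroup $H_I$. Then
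$$\bt\sim(b_1,b_1,\dots,b_q,b_q,\bt_0),$$
where $\{b_1,\dots,b_q\}=S\setminus I$ and $\bt_0$ is full in $H_I$.
\end{lem}

\begin{proof}
Move pairs to the front for as long as the orbit of the remaining tuple contains a tuple with two equal entries. By (F4), what remains is then equivalent to a tuple whose partial products lie below an element of $H_I$ in the Bruhat order. Its entries therefore lie in $H_I$. Absorbing the pairs that lie in $H_I$, we obtain a tuple of the displayed shape with $b_i\notin H_I$ and with $\bt_0$ contained in $H_I$.

Choose a point $z$ in the closure of the fundamental chamber whose stabilizer is $H_I$. For a reflection $b$, let $h_b$ be the affine function with unit gradient that vanishes on the mirror of $b$ and is positive on the chamber. Write $h_i=h_{b_i}$, so that $h_i(z)>0$. The mirrors are locally finite. Hence we may choose the tuple in the orbit, of this shape, so that $\sum h_i(z)$ is minimal.

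Let $H_0=\la\bt_0\ra$, a finite group fixing $z$. Conjugating each pair separately by an element of $H_0$ does not change the sum. In this way we arrange that $(\nabla h_i,\nabla h_s)\le0$ for all $i$ and all canonical simple reflections $s$ of $H_0$.

Suppose that $b_i\ne b_j$ and that $a=2(\nabla h_i,\nabla h_j)$ is positive. We may assume $h_i(z)\ge h_j(z)$. Then $0<ah_j(z)<2h_i(z)$, since equality on the right would force $h_i=h_j$. The function attached to $b_jb_ib_j$ is $\pm(h_i-ah_j)$, and its value at $z$ is smaller than $h_i(z)$. So conjugating the $i$-th pair by $b_j$, and absorbing it into $\bt_0$ if it then lies in $H_I$, lowers the sum. This is a contradiction.

Let $X$ consist of the $b_i$ and the canonical simple reflections of $H_0$. It generates $H$, and its roots have pairwise nonpositive products. As $H$ is crystallographic, these products lie in $\{0,-\frac12,-\frac{\sqrt2}2,-\frac{\sqrt3}2,-1\}$. Hence $X=S$ by (F1). The elements of $X$ that fix $z$ form the set $I$, and the lemma follows.
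\end{proof}

Our proofs proceed by induction on the length $m$, through the following observation.

\medskip
\noindent$(*)$ {\it Let $\bt,\tilde\bt$ be full tuples of length $m$ with the same product and the same multiset of classes. Suppose that both are equivalent to tuples containing the same pair $(s,s)$. Move this pair to the front and delete the first entry. The two resulting tuples are full, have length $m-1$, and again have the same product and multiset. If they are equivalent, then $\bt\sim\tilde\bt$.}

\begin{pro}\label{finite}
Two full tuples in $\Wd$ with the same product and the same multiset of conjugacy classes are Hurwitz equivalent.
\end{pro}

\begin{proof}
Let $\ba,\tilde\ba$ be the tuples, of length $m$ and with product $\dot w$. We use induction on $m$. If $\dot w$ fixes a nonzero vector, it lies in a proper parabolic subgroup, and Lemma \ref{normal} and $(*)$ apply. So assume that $\dot w$ fixes no nonzero vector. If $m=n$, use (F2) and (F3).

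Let $m>n$. By (F2) we may assume that $\ba$ contains a pair. Replacing $\Phi$ by $\Phi^\vee$ if necessary, we may assume that the root of this pair is long. We shall lift both tuples to full tuples in $W$ with the same product.

We first claim that, for either tuple and every prime $p$,
\begin{equation}\label{nonzero}
\chi(K,M)\not\sub p\Z .
\end{equation}
We have $\chi(u,y)=\sum u_i\rho_ik_i(y)$, and the $k_i(y)$ are arbitrary. So for $p\ne\rho$ any primitive $u\in K$ proves the claim.

For $p=\rho$ consider the coset space $Q^\vee/\rho Q$ of \cite[\S1]{AYY}. The coroots of a full tuple span $Q^\vee$, and the coroots of short roots lie in $\rho Q$. So the long roots of a full tuple span this space. The tuple $\ba$ remains full after one long root is deleted. Hence the number of long roots, which is the same for both tuples, exceeds the dimension of $Q^\vee/\rho Q$. In either tuple, then, some combination of the long roots, with coefficients not all divisible by $\rho$, lies in $\rho Q$. Now $\rho Q$ is spanned by the vectors $\rho\a_i$, which equal $\rho\a_i^\vee$ for long $\a_i$ and $\a_i^\vee$ for short $\a_i$. This gives $u\in K$ with $\rho\nmid u_i$ for some long $\a_i$, and (\ref{nonzero}) follows.

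Let $Z_p$ be the set of those $\lambda\in Q^\vee$ for which $\chi(K,y)\sub p\Z$ for all $y\in\pi^{-1}(\lambda)$. It is empty unless $\chi(K,K)\sub p\Z$. By Lemma \ref{product}(ii), that inclusion holds for only finitely many $p$. For such $p$, the set $Z_p$ is a subgroup containing $pQ^\vee$, and it is proper by (\ref{nonzero}). Define $\tilde Z_p$ likewise for $\tilde\ba$.

A group is not the union of two proper subgroups. So the Chinese remainder theorem gives $\lambda\in Q^\vee$ lying outside $Z_p\cup\tilde Z_p$ for all $p$. Apply Lemma \ref{primitive} with $F={\rm Hom}(K,\Z)$ and $F_0=\{\chi(\cdot,u)\mid u\in K\}$. It gives, for each of the two tuples, a lift of level $1$ in $\pi^{-1}(\lambda)$.

By Lemmas \ref{product} and \ref{span}, these lifts are full in $W$ and have the same product $\tau_\lambda\dot w$. This element fixes a point, because $1-\dot w$ is invertible. So it lies in a proper parabolic subgroup of $W$. By Lemma \ref{normal}, both lifts are equivalent to tuples containing the same pair. The same then holds for $\ba$ and $\tilde\ba$, and $(*)$ completes the induction.
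\end{proof}

\section{\bf Hurwitz orbits for affine root systems}

\begin{thm}\label{full}
Two full tuples in $W$ with the same product and the same multiset of conjugacy classes are Hurwitz equivalent.
\end{thm}

The proof is by induction on the length, and is divided into four cases. Let $\bt,\tilde\bt$ be the tuples, $w$ their product, and $\dot w$ its image in $\Wd$. By Proposition \ref{finite}, we may assume that both tuples lift the same tuple $\ba$. We may also replace $\ba$ by any equivalent tuple, applying the same braid to both lifts. We say that $\ba$ has a {\it spare pair} if it is equivalent to a tuple $(\a,\a,\ba')$ with $\ba'$ full in $\Wd$.

\case{Case I: $w$ has finite order.} Then $w$ lies in a proper parabolic subgroup, and Lemma \ref{normal} and $(*)$ apply.

\case{Case II: $\ba$ has a spare pair.} The pair can be conjugated by any element of $\Wd$. So we may assume that $\ba=(\a,\a,\ba')$, where $\ba'$ is full and has first entry $\a$. Let $M'$ and $K'$ be the lattices of $\ba'$, and let $e'$ be the first basis vector of $M'$.

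Consider a lift of $\ba$ beginning with $s_{\a,k_1},s_{\a,k_2},s_{\a,k_3}$. Replacing these three entries by their product $s_{\a,k_1-k_2+k_3}$ gives a lift $z\in M'$ of $\ba'$ with product $w$. Put $d=k_1-k_2$ and $d'=k_3-k_2$. The lift of $\ba$ is determined by $z,d,d'$, and we denote it by $[z;d,d']$. Its last $m-2$ entries form the lift $z-de'$ of $\ba'$. Since $K=K'\oplus\Z(e_1-e_2)\oplus\Z(e_3-e_2)$, it is full exactly when
\begin{equation}\label{gcd1}
\gcd\big(c(z-de'),\,\rho_\a d,\,\rho_\a d'\big)=1 .
\end{equation}

There are two kinds of moves. The Hurwitz moves at the first two positions fix $z$ and send $(d,d')$ to $(d,d'-d)$ and to $(d+d',d')$. So they realize the action of $SL_2(\Z)$ on $(d,d')$. Next, in the notation of Lemma \ref{push}(ii), pushing gives
\begin{equation}\label{move}
[z;d,d']\sim[z+du;d,d''],\qquad d''\equiv d'-(\a,\nu)\pmod d .
\end{equation}
Put $h=2$ if $\a$ is a long root in type $C$, and $h=1$ otherwise.

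{\it Step 1: if $h=2$, we may assume that the long entries of $\bt$ and $\tilde\bt$ have the same parity position by position, and that $d$ is odd.}

The braids fixing $\ba$ induce all permutations of the positions of the long roots. Indeed, the first Hurwitz move interchanges positions $1$ and $2$. Given another long root $\a_i$, conjugate the pair to $(\a_i,\a_i)$ and move it next to $\a_i$. Then interchange the two equal neighbours by a Hurwitz move, and undo the first two operations. This transposes position $i$ with position $1$ or $2$.

A braid permutes the conjugacy classes of the entries according to its permutation. The two tuples have the same multiset of classes, and both parities occur in them by (F1). This proves Step 1.

{\it Step 2: $\bt\sim[z;1,0]$ for some $z$, and likewise $\tilde\bt\sim[\tilde z;1,0]$.}

Using $SL_2(\Z)$, reduce to $(d,d')=(g,0)$ with $g\ge0$. By (\ref{gcd1}), $g$ is prime to $c=c(z-ge')$, and $g$ is odd if $h=2$. By Lemma \ref{span}(ii), the last $m-2$ entries generate a translation $\tau_\nu$ with $(\a,\nu)=-hc$. So (\ref{move}) leads to $(g,d'')$ with $d''\equiv hc\pmod g$. These two numbers are coprime, and $SL_2(\Z)$ brings them to $(1,0)$.

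Since $z$ and $\tilde z$ have the same product, $x=\tilde z-z$ lies in $K'$. By (\ref{move}),
\begin{equation}\label{shift}
[z;0,1]\sim[z;1,0]\sim[z+u;1,0]\sim[z+u;0,1]
\end{equation}
for every $u$ provided by Lemma \ref{push}(iii), and the same holds for $\tilde z$.

{\it Step 3: conclusion when $h=2$.}

Pushing is done by pure braids, and the $SL_2(\Z)$ moves fix $z$. So Step 2 does not alter the parities of the long entries of $z$ or of $\tilde z$. By Step 1, $k_i(x)$ is even at every long position $i$. At these positions $k_i(x)\equiv x_i\pmod 2$, since $(\a_i,Q^\vee)=2\Z$.

If $n\ge2$, apply Lemma \ref{push}(iii) to $x$ and a short root $\b$ with $(\b,\a^\vee)=1$. If $n=1$, apply it to $x/2\in K'$ and $\b=\a$. In both cases we obtain $u=x$, and (\ref{shift}) gives $\bt\sim\tilde\bt$.

{\it Step 4: conclusion when $h=1$.}

There is a long root $\b$ with $(\a,\b^\vee)=1$, that is, $(\b,\a^\vee)=\rho_\a$. So (\ref{shift}) holds for all $u\in\rho_\a K'$. The tuple $[z;0,1]$ consists of the pair $(s_{\a,j-1},s_{\a,j-1})$, with $j=k_1(z)$, followed by the lift $z$. By (\ref{gcd1}) there are integers $a,b$ with $bc(z)=1+a\rho_\a$.

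Put $q=k_1(x)$. By Lemma \ref{span}(ii), we can conjugate this pair by a translation in $H(z)$ so that its entries become $s_{\a,\,j-1+bc(z)q}$. On the other hand $\tilde\bt\sim[\tilde z+a\rho_\a x;0,1]$, and the latter tuple begins with two copies of $s_{\a,\,j+q+a\rho_\a q-1}$. This is the same reflection, so $(*)$ applies.

\medskip
For the remaining two cases, assume that $w$ has infinite order and that $\ba$ has no spare pair. Then $\dot w$ fixes a nonzero vector. Choose the simple roots so that the pointwise stabilizer of the fixed space of $\dot w$ is a standard parabolic subgroup $\Wd_I$. Then $\dot w$ fixes no nonzero vector in the span of $I$. Let $\b_1,\dots,\b_r$ be the simple roots outside $I$. As there is no spare pair, Lemma \ref{normal} lets us assume that
\begin{equation}\label{shape}
\ba=(\b_1,\b_1,\dots,\b_r,\b_r,\ba_0),\qquad \ba_0\hbox{ full in }\Wd_I .
\end{equation}
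Let $K_0$ be the kernel lattice of $\ba_0$ and let $v_i=e_{2i-1}-e_{2i}$. Then $K=K_0\oplus\Z v_1\oplus\dots\oplus\Z v_r$.

In a lift of $\ba$, put $d_i=k_{2i-1}-k_{2i}$, and let $y_0$ be the induced lift of $\ba_0$. The product of the lift is $\tau_{\sum d_i\b_i^\vee}w_0$, where $w_0$ is the product of $\bt(y_0)$. The translation part of $w_0$ lies in the span of $I$. Hence the $d_i$ and $w_0$ are determined by $w$. Since $w_0$ has finite order, the $d_i$ are not all zero. Put
$$D=\gcd(\rho_{\b_1}d_1,\dots,\rho_{\b_r}d_r)>0 .$$
By Lemma \ref{span}(ii), the lift is full exactly when
\begin{equation}\label{gcd2}
\gcd(c(y_0),D)=1 .
\end{equation}

\case{Case III: $K_0=0$.} Here $D=1$. Let $\omega_i$ be the fundamental coweight dual to $\b_i$, and let $N=\bigoplus\Z\omega_i$. Adding $v_i$ to a lift lowers $k_{2i-1}$ and $k_{2i}$ by one and changes nothing else. This is conjugation by $\tau_{-\omega_i}$. So $\tilde\bt=\tau_\mu\bt\tau_\mu^{-1}$ for some $\mu\in N$.

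Conjugation commutes with Hurwitz moves. Therefore
$$N_0=\{\mu\in N\mid\tau_\mu\bt\tau_\mu^{-1}\sim\bt\}$$
is a subgroup of $N$, and it suffices to show that $N_0+pN=N$ for each prime $p$.

The Hurwitz move on the two entries over $\b_i$ raises both of their integers by $d_i$. Thus $d_i\omega_i\in N_0$. Choose $i$ with $p\nmid\rho_{\b_i}d_i$. Then $N_0+pN$ contains $\omega_i$, and it contains $\omega_j$ whenever $p\nmid d_j$.

Suppose that $p\mid d_j$. Follow the path from $\b_j$ to $\b_i$ in the Dynkin diagram. Apply to $\b_j$, in order, the reflections of the vertices after $\b_j$ on this path, and call the resulting root $\gamma$. Its coefficient at $\b_j$ is $1$. Its coefficient $b$ at $\b_i$ is $\rho$ if $\b_j$ is long and $\b_i$ is short, and is $1$ otherwise. In particular $p\nmid b$.

The reflections used lie in the group generated by the entries of $\ba$ outside the $j$-th pair. So a braid replaces $(\b_j,\b_j)$ in (\ref{shape}) by $(\gamma,\gamma)$. Apply it to $\bt$, and let $d_1^*,\dots,d_r^*$ be the new differences. Comparing translation parts modulo the span of $I$, we get $d_j^*=d_j$ and $d_i^*\equiv d_i\pmod{d_j}$.

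The coweight $\omega_i-b\omega_j$ takes the value $1$ on $\b_i$ and vanishes on all other roots of the new tuple. As before, $d_i^*(\omega_i-b\omega_j)\in N_0$. Since $p\nmid d_i^*b$, we conclude that $\omega_j\in N_0+pN$.

\case{Case IV: $K_0\ne0$.} Sort $\ba_0$ into blocks according to the irreducible components of $I$. In a component of type $A_k$, the product of the block is a $(k+1)$-cycle, and every reduced factorization of this cycle is full in the component. As there is no spare pair, (F2) shows that such a block is linearly independent.

A subdiagram of a connected Dynkin diagram has at most one component not of type $A$, and such a component contains long roots. So there is exactly one such component here. Call its root system $\Psi$ and its block $\bb$. The kernel lattice of $\bb$ is $K_0$. By Lemma \ref{product}(ii), $\chi$ is nondegenerate on $K_0$, and $K_0$ has rank at least two.

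Let $y$ and $\tilde y$ be the lifts of $\bb$ occurring in $\bt$ and $\tilde\bt$. They have the same product, so $\tilde y-y\in K_0$. By (\ref{gcd2}), both have level prime to $D$.

{\it Step 1: each of $y,\tilde y$ can be changed by an arbitrary element of $DK_0$.}

Move the two entries over $\b_i$ to the front. This affects neither the differences $d_1,\dots,d_r$ nor the lift of $\ba_0$. Delete $\b_i$ from the Dynkin diagram, and let $\Psi_i$ be the root system of the component containing $\Psi$. The entries of $\ba$ lying in $\Psi_i$ form a full tuple for it.

The root $\b_i$ is not orthogonal to $\Psi_i$, and the long roots of $\Psi_i$ span it. So there is a long $\b\in\Psi_i$ with $(\b,\b_i^\vee)=\rho_{\b_i}$. By Lemma \ref{push}, pushing adds $\rho_{\b_i}d_ix$ to the lift of the remaining entries, for any prescribed $x\in K_0$. As $\pi x=0$, this changes only those remaining entries that lie over $\bb$. Doing this for each $i$ proves Step 1.

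{\it Step 2: we may assume that $H(y)=H(\tilde y)$ and that this group is infinite.}

If $c(y)=0$, then $D=1$, and by Step 1 we can change $y$ so that $c(y)>0$. Put $c=c(y)$. On $K_0$ we have $\chi(\cdot,y)=cf$ with $f\in F={\rm Hom}(K_0,\Z)$ primitive. Since $c$ is prime to $D$, there is $u_0\in K_0$ with $cu_0\equiv\tilde y-y\pmod{DK_0}$. Consider the coset
$$\{f+\chi(\cdot,u)\mid u\in u_0+DK_0\}\sub F .$$
If $p\nmid D$, it contains an element congruent to $f$ modulo $p$. If $p\mid D$, then $c(f+\chi(\cdot,u_0))\equiv\chi(\cdot,\tilde y)\not\equiv0\pmod p$. So Lemma \ref{primitive} gives $u\in u_0+DK_0$ for which $f+\chi(\cdot,u)$ is primitive.

The lift $y+cu$ has level $c$ and lies in $\tilde y+DK_0$. By Step 1 we may assume that it equals $\tilde y$. By Lemma \ref{span}(ii) for $\Psi$, both $H(y)$ and $H(\tilde y)$ contain the translations by $c$ times the coroot lattice of $\Psi$. Their generators differ by such translations, since $k_i(y)\equiv k_i(\tilde y)\pmod c$. This proves Step 2.

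{\it Step 3: conclusion.}

The group $H=H(y)$ acts on the span of $\Psi$ as an infinite discrete irreducible reflection group. So it is an irreducible affine Weyl group \cite[Ch. VI, \S2]{Bou}. The common product of $\bt(y)$ and $\bt(\tilde y)$ fixes a point, and hence lies in a proper parabolic subgroup of $H$. By Lemma \ref{normal} for $H$, these two blocks are equivalent to tuples containing the same pair. Now $(*)$ applies, and the proof of Theorem \ref{full} is complete.\qed

\begin{thm}\label{main}
Two reflection factorizations of the same element of an affine Weyl group are Hurwitz equivalent if and only if they generate the same subgroup $H$ and have the same multiset of $H$-conjugacy classes.
\end{thm}

\begin{proof}
The conditions are clearly necessary. Conversely, $H$ is a direct product of irreducible finite and affine Weyl groups $H_j$ \cite[Ch. V, \S3 and Ch. VI, \S2]{Bou}, and each entry lies in one factor. Entries in different factors commute, so we may sort both tuples into blocks. The two blocks in $H_j$ are full in $H_j$ and have the same product and the same multiset of classes. Apply Proposition \ref{finite} or Theorem \ref{full} to each factor.
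\end{proof}

\begin{cor}\label{reduced}
Two reduced reflection factorizations of the same element of an affine Weyl group are Hurwitz equivalent if and only if they generate the same subgroup. In particular, the action on them is transitive exactly when they all generate the same subgroup.
\end{cor}

\begin{proof}
We show that in each factor $H_j$ the multiset of classes of a block is determined by its product. No tuple equivalent to a reduced one contains a pair. So if $H_j$ is finite, the length of the block equals the rank of $H_j$ by (F2), and (F5) applies.

Let $H_j$ be affine. In Cases I, II and IV above we found a pair in the orbit, so the block falls under Case III. Its image in the finite Weyl group is therefore equivalent to a tuple (\ref{shape}) with $\ba_0$ linearly independent. By (F5) for $\Wd_I$, the numbers of long and short roots depend only on $I$, hence only on the product. In type $C$ there are at most two long entries. Both parities occur among them, so each occurs exactly once.
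\end{proof}

\section{\bf Hurwitz orbits in higher nullity}

In this section $\Phi$ is simply laced of rank at least two. Thus $Q^\vee=Q$, the form $\chi$ is unimodular, and all reflections of $W$ are conjugate.

Let $\Lambda=\bigoplus_{a=1}^\nu\Z\delta_a$. Extend the form on $E$ to $V=E\oplus\Lambda_\R\oplus\Lambda_\R^*$ by making $\Lambda_\R$ and $\Lambda_\R^*$ isotropic, orthogonal to $E$, and dually paired. Let $(\delta_a^*)$ be the dual basis. The {\it extended affine Weyl group} $\widetilde W$ of nullity $\nu$ is generated by the reflections $w_\gamma$ of $V$ with $\gamma\in\Phi+\Lambda$; see \cite{AABGP}. For $\nu=2$ it is the hyperbolic cover of an elliptic Weyl group studied in \cite{BW}.

It is convenient to work with vectors of norm $2$ in place of reflections. A {\it move} on a tuple of such vectors is one of the following: the replacement of adjacent entries $(x,x')$ by $(x'-(x,x')x,\,x)$, the inverse of this, or a change of sign. We again write $\sim$ for the resulting equivalence. Moves commute with linear maps that preserve the symmetric form. Two tuples of roots are equivalent exactly when their tuples of reflections are Hurwitz equivalent.

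Fix a full tuple $\ba$ in $\Wd$, and give $M$ the symmetric form $(\pi x,\pi y)$. Call a basis $(x_i)$ of $M$ {\it triangular} if $\chi(x_i,x_i)=1$ and $\chi(x_i,x_j)=0$ for $i>j$. Moves preserve triangular bases, because $\chi(x,x'-(x,x')x)=-\chi(x',x)$ whenever $\chi(x,x)=1$. On a triangular basis, $\chi$ is determined by the symmetric form. Put
$$G=\{g\in GL(M)\mid \pi g=\pi,\ \chi(gx,gy)=\chi(x,y)\hbox{ for all }x,y\in M\}.$$
The following result says that braids realize this whole group.

\begin{pro}\label{monodromy}
For every $g\in G$ we have $(ge_1,\dots,ge_m)\sim(e_1,\dots,e_m)$.
\end{pro}

\begin{proof}
The elements of $G$ with this property form a subgroup $\Gamma$. It does not change if $(e_i)$ is replaced by an equivalent basis. We use induction on $m$. If $m=n$, then $\pi$ is injective and $G$ is trivial. If $m>n$, we may assume by (F2) that $\a_1=\a_2$.

The lift $e_1$ has level $1$, since $\chi(e_1-e_2,e_1)=1$. The lift $g^{-1}e_1$ has the same level and the same product. By Lemma \ref{span} and Theorem \ref{full}, a sequence of moves carries the affine roots $(\a_i,\chi(e_i,e_1))$ to the affine roots $(\a_i,\chi(e_i,g^{-1}e_1))$.

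Apply the same moves to $(e_i)$, and write the resulting triangular basis as $(he_i)$. The map $x\mapsto(\pi x,\chi(x,e_1))$ commutes with moves. Hence
$$\pi he_i=\a_i,\qquad \chi(he_i,e_1)=\chi(e_i,g^{-1}e_1).$$
The first equation shows that $h\in\Gamma$. The second then gives $h^{-1}e_1=g^{-1}e_1$.

So $gh^{-1}$ fixes $e_1$, and it preserves $\{x\mid\chi(x,e_1)=0\}=\la e_2,\dots,e_m\ra$. The tuple $(\a_2,\dots,\a_m)$ is full. By induction $gh^{-1}\in\Gamma$, and therefore $g\in\Gamma$.
\end{proof}

The next lemma is a version of Witt's extension theorem. Its proof uses a variant of the classical Eichler transformations.

\begin{lem}\label{witt}
Let $L$ be a subgroup of $K$. Let $y,y'\in M$ satisfy $y'-y\in L$ and $\chi(L,y)=\chi(L,y')=\Z$. Then some $g\in G$ sends $y$ to $y'$ and fixes every $z$ with $\chi(L,z)=0$.
\end{lem}

\begin{proof}
Put $u=y'-y$ and $\kappa=\chi(u,y)=\chi(u,y')$. For $v\in L$, the transvection $z\mapsto z+\chi(v,z)v$ lies in $G$ and fixes the required vectors. Applying it to $y$ preserves the hypotheses and replaces $\kappa$ by $\kappa-\chi(v,y)\chi(v,y')$. A group is not the union of two proper subgroups, so we may assume that $\kappa\ne0$.

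For the same reason, and by the Chinese remainder theorem, there is $v\in L$ such that $s=\chi(v,y)$ and $s'=\chi(v,y')$ are both prime to $\kappa$. Choose integers $p,q$ with $p\kappa+qss'=1$. Put $U=\chi(u,\cdot)$ and $A=\chi(v,\cdot)$, and define
$$\xi=pU+qs'A,\qquad \eta=q(sU-\kappa A),\qquad gz=z+\xi(z)u+\eta(z)v .$$
Then $\xi(y)=1$ and $\eta(y)=0$, so $gy=y'$. Also $\pi g=\pi$, and $g$ fixes $z$ whenever $\chi(L,z)=0$.

Finally $\chi(u,v)=s-s'$. So the bilinear form $\chi(gz,gz')-\chi(z,z')$ equals
$$\xi\wedge U+\eta\wedge A+(s-s')\,\xi\wedge\eta=\big(-qs'+qs-(s-s')q\big)\,U\wedge A=0 .$$
As $\chi$ is unimodular, $g$ is invertible, and so $g\in G$.
\end{proof}

\begin{thm}\label{higher}
Let $\Phi$ be simply laced of rank at least two, and let $\nu\ge0$ be arbitrary. Two tuples of reflections that generate $\widetilde W$ and have the same length and the same product are Hurwitz equivalent.
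\end{thm}

\begin{proof}
Let $(\gamma_i)$ and $(\gamma_i')$ be the tuples of roots, and let $w$ be the common product. By Proposition \ref{finite}, we may assume that both project to the same full tuple $\ba$. Define $\varphi,\varphi':M\to Q\oplus\Lambda$ by $\varphi e_i=\gamma_i$ and $\varphi'e_i=\gamma_i'$. Since $\chi$ is unimodular, there are $y_a,y_a'\in M$ with
$$\varphi x=\pi x+\sum_a\chi(x,y_a)\delta_a,\qquad \varphi'x=\pi x+\sum_a\chi(x,y_a')\delta_a .$$

The $w_{\gamma_i}$ generate $\widetilde W$, so $(g-1)(Q\oplus\Lambda)\sub\varphi M$ for all $g\in\widetilde W$. For each root $\gamma$ there is a root $\gamma''$ with $(\gamma,\gamma'')=-1$, and then $(w_\gamma-1)\gamma''=\gamma$. Hence $\varphi$ is surjective, and $\varphi K=\Lambda$. Likewise $\varphi'K=\Lambda$.

Write $y_a=\sum_jy_{aj}e_j$. As in Lemma \ref{product}(i), the reflection $w_{\gamma_i}$ sends the vector $\delta_a^*-\sum_{j>i}y_{aj}\gamma_j$ to $\delta_a^*-\sum_{j\ge i}y_{aj}\gamma_j$. Therefore $\delta_a^*-w\delta_a^*=\varphi y_a$, and in the same way it equals $\varphi'y_a'$. This means that
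\begin{equation}\label{gram}
\pi y_a=\pi y_a',\qquad \chi(y_a,y_b)=\chi(y_a',y_b')\qquad(1\le a,b\le\nu).
\end{equation}

We claim that some $g\in G$ sends each $y_a$ to $y_a'$. Applying an element of $G$ to all the $y_a$ preserves (\ref{gram}) and the equality $\varphi K=\Lambda$. So suppose inductively that $y_b=y_b'$ for $b<a$, and let
$$L=\{u\in K\mid\chi(u,y_b)=0\hbox{ for all }b<a\}.$$
By (\ref{gram}) we have $y_a'-y_a\in L$. Since $\varphi K=\varphi'K=\Lambda$, we have $\chi(L,y_a)=\chi(L,y_a')=\Z$. Lemma \ref{witt} now gives an element of $G$ that sends $y_a$ to $y_a'$ and fixes $y_b$ for $b<a$. This proves the claim.

For such a $g$ we have $\varphi'=\varphi g^{-1}$. By Proposition \ref{monodromy}, $(g^{-1}e_i)\sim(e_i)$. Applying $\varphi$, we obtain $(\gamma_i')\sim(\gamma_i)$.
\end{proof}

\end{document}
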